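\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\tq}{\widetilde q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Ion-acoustic shock profiles of arbitrary amplitude]{Existence, uniqueness and stability of ion-acoustic shock profiles of arbitrary amplitude for the Navier--Stokes--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shock profiles of the one-dimensional Navier--Stokes--Poisson system for ions with Boltzmann electrons have so far been constructed only for weak shocks. It is proved that every Lax shock of the quasineutral Euler equations has a profile, for every Debye length, and that this profile is unique up to translations. Cold ions are included. Explicit criteria for monotonicity and for oscillation are given; for isothermal ions at most twice as hot as the electrons, the monotonicity criterion is sharp at all Mach numbers. Every monotone profile, whatever its amplitude, is shown to be nonlinearly asymptotically stable under small perturbations of zero mass. Existence at arbitrary amplitude is also proved for the heat-conducting system.
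\end{abstract}

\maketitle

\section{Introduction}

This paper deals with shock waves in a plasma whose ions form a viscous barotropic fluid. In Lagrangian coordinates, planar motions obey the \emph{Navier--Stokes--Poisson (NSP) system}
\begin{equation}\label{eq:NSP}
\left\{
\begin{aligned}
v_t-u_x&=0,\\
u_t+p(v)_x&=\Big(\frac{\mu(v)}{v}u_x\Big)_x-\frac{\phi_x}{v},\\
-\e^2\Big(\frac{\phi_x}{v}\Big)_x&=1-ve^{\phi},
\end{aligned}
\right.
\end{equation}
for $x\in\R$ and $t>0$. The ions have specific volume $v>0$, velocity $u$, pressure $p$ and viscosity $\mu$. The electric potential is $\phi$, the electron density is $e^\phi$, and $\e>0$ is the Debye length. The standard model is the isothermal one, in which $\mu$ is constant and $p(v)=T/v$, where $T\ge0$ is the ratio of the ion and electron temperatures.

Charge separation makes ion sound dispersive. Sagdeev \cite{Sag} described the resulting solitary waves and explained how dissipation turns them into shocks with an oscillating wake. For cold ions the solitary waves cease to exist above a Mach number of about $1.6$. The shock structure problem for \eqref{eq:NSP} asks whether every Lax shock of the quasineutral Euler equations, obtained by setting $\mu=\e=0$, is nevertheless resolved by a traveling wave. For a neutral gas this was settled by Gilbarg \cite{Gil}.

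To our knowledge, all previous results on profiles of \eqref{eq:NSP} concern weak shocks. Duan, Liu and Zhang \cite{DLZ} constructed small monotone profiles of the isothermal model on a center manifold, proved their stability under zero-mass perturbations for $T>0$, and raised the question of constructing oscillatory profiles. Kang, Kwon and Shim \cite{KKS} removed the zero-mass condition. Shim \cite{Sh26} proved spectral stability and transversality. Periodic perturbations, three-dimensional perturbations and composite waves are treated in \cite{LMY,Wu,Sh25}. Very recently, Duan and Li \cite{DL} and Li and Yuan \cite{LY} obtained existence and stability of small profiles for heat-conducting ions.

We solve the shock structure problem without any restriction on the amplitude. \emph{Every Lax shock has exactly one profile up to translations, for every Debye length} (Theorem \ref{thm:ex}). In particular, viscous cold ions have no limiting Mach number. Theorem \ref{thm:mon} gives explicit conditions for the profile to be monotone or oscillatory, and so provides the oscillatory profiles asked for in \cite{DLZ}. For the isothermal model with $0\le T\le2$ it determines exactly which profiles are monotone. We then prove that \emph{every monotone profile is nonlinearly asymptotically stable} under small zero-mass perturbations, cold ions included (Theorem \ref{thm:stab}). Finally, Theorem \ref{thm:heat} removes the smallness assumption from the existence result for heat-conducting ions. We do not treat perturbations of general mass, the stability of non-monotone profiles, or uniqueness and stability in the heat-conducting case.

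Our starting point is the work of Folino, Lattanzio and Plaza \cite{FLP} on fluids of Korteweg type. They delete the viscous term from the profile equation and use the first integral of this auxiliary system as a Lyapunov function. Its homoclinic loop then traps the profile. We use the corresponding first integral, but our phase space is three-dimensional and the loop need not exist. We replace it by a priori bounds and conclude with the index argument of Conley and Smoller \cite{Con,Smo}, which was applied to magnetohydrodynamic plasma models in \cite{Hes}. The main new observation is that the profile equations are \emph{cooperative}, in the sense of \cite{Smi}, once the potential is replaced by the sum of the electron pressure and the electric stress. This yields uniqueness. It also yields the monotonicity threshold, an analogue of that of Bona and Schonbek \cite{BS} for the KdV--Burgers equation.

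The energy estimate in \cite{FLP}, which goes back to \cite{MN,Go,Hu}, weights the integrated momentum equation by the reciprocal of a stiffness close to $-p'(V)$. Here the stiffness is a nonlocal operator. We use its inverse as the weight and show that the resulting commutator has a sign. We combine this with the effective velocity of Bresch and Desjardins \cite{BD}, as Vasseur and Yao \cite{VY} and He and Huang \cite{HH} did for Navier--Stokes shocks.

\subsection*{Plan of the paper}
The profile equations are derived in Section \ref{sec:prel}. Existence and uniqueness are proved in Section \ref{sec:ex}, and monotonicity is studied in Section \ref{sec:mon}. Sections \ref{sec:lin} and \ref{sec:stab} contain the linearized and the nonlinear stability analysis. Heat-conducting ions are treated in the appendix.

\subsection*{Notations}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, $\|\cdot\|_j$ for the norm of $H^j(\R)$, and $H^\infty=\bigcap_jH^j$. The closed positive octant is $\R^3_+=[0,\infty)^3$. The letters $c,C$ denote positive constants, which may depend on the shock and on the coefficients.

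\section{Preliminaries}\label{sec:prel}

Throughout Sections \ref{sec:prel}--\ref{sec:stab}, $p$ and $\mu$ are smooth on $(0,\infty)$ and satisfy
\begin{gather}
\mu>0,\quad p\ge0,\quad p''\ge0,\quad\text{and either } p'<0 \text{ (warm ions) or } p\equiv0 \text{ (cold ions)},\label{H1}\\
p(0^+)=\infty\quad\text{or}\quad\int_0^1\frac{\mu(v)}{v}\,dv=\infty.\label{H2}
\end{gather}
These conditions hold for the isothermal model with any $T\ge0$. We set $b(v)=\mu(v)/v$ and let $B$ be a primitive of $b$. As observed in \cite{DLZ}, the Poisson equation puts the electric force in conservation form:
\begin{equation}\label{eq:q}
\frac{\phi_x}{v}=q_x,\qquad q:=e^\phi-\frac{\e^2}{2}\Big(\frac{\phi_x}{v}\Big)^2.
\end{equation}

\subsection{Lax shocks of the quasineutral system}
For $\mu=\e=0$, system \eqref{eq:NSP} is the $p$-system with the decreasing, strictly convex pressure $P(v)=p(v)+1/v$. The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two shock families, so we only consider $1$-shocks. These are the triplets $(V^\pm,U^\pm,s)$ with $s=-m<0$ and
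\begin{equation}\label{eq:RH}
\begin{gathered}
V^->V^+>0,\qquad U^+-U^-=m(V^+-V^-),\\
m^2V^++P(V^+)=m^2V^-+P(V^-)=:\Pi_0.
\end{gathered}
\end{equation}
For a parameter $\Pi$, equal to $\Pi_0$ unless otherwise stated, put
\[
g(v)=m^2v+p(v)-\Pi,\qquad f(v)=g(v)+\frac1v.
\]
The function $f$ is strictly convex and vanishes at $V^\pm$. Hence
\begin{equation}\label{eq:f}
\{f<0\}=(V^+,V^-),\qquad f'(V^+)<0<f'(V^-).
\end{equation}

\subsection{The equations for the profiles}
A \emph{profile} is a smooth solution $(V,U,\Phi)(y)$, $y=x+mt$, of \eqref{eq:NSP} with $V>0$ which tends to $(V^\pm,U^\pm,-\ln V^\pm)$ as $y\to\pm\infty$. Given a profile, let
\[
N=e^\Phi,\qquad E=\Phi'/V,\qquad Q=N-\tfrac12\e^2E^2.
\]
The Poisson equation shows that $E'\to0$ at both ends. Since $VE$ takes the value $\Phi(y+1)-\Phi(y)$ somewhere in $[y,y+1]$, also $E\to0$. The first equation of \eqref{eq:NSP} gives $U=U^-+m(V-V^-)$. Integrating the second one with the help of \eqref{eq:q}, we find that $W=(V,Q,E)$ solves
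\begin{equation}\label{eq:ODE}
\left\{
\begin{aligned}
m\,b(V)V'&=g(V)+Q,\\
Q'&=E,\\
\e^2E'&=VN-1,\qquad N=Q+\tfrac12\e^2E^2.
\end{aligned}
\right.
\end{equation}
The constant of integration is $\Pi_0$ because $V'$ has limits at $\pm\infty$, and these must vanish.

We write \eqref{eq:ODE} as $W'=F(W)$ on $\Omega=\{V>0,\ N>0\}$. Every solution satisfies
\begin{equation}\label{eq:N}
N'=VNE.
\end{equation}
Setting $\Phi=\ln N$ therefore reverses the above steps. Thus profiles correspond exactly to orbits in $\Omega$ going from $W^-$ to $W^+$, where $W^\pm=(V^\pm,1/V^\pm,0)$ are the only equilibria.

\section{Existence and uniqueness of shock profiles}\label{sec:ex}

\subsection{Linearization at the equilibrium points}\label{sub:eq}
The Jacobian of $F$ is
\begin{equation}\label{eq:DF}
DF(W)=\begin{pmatrix}
\partial_VF_1&1/(mb(V))&0\\ 0&0&1\\ N/\e^2&V/\e^2&VE
\end{pmatrix}.
\end{equation}
The eigenvalues of $J^\pm=DF(W^\pm)$ are the roots of
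\begin{equation}\label{eq:chi}
\chi^\pm(z)=\big(mb(V^\pm)z-g'(V^\pm)\big)(\e^2z^2-V^\pm)-1/V^\pm,
\end{equation}
and the eigenspace of a root $z$ is spanned by
\begin{equation}\label{eq:nu}
\nu^\pm(z)=\big(V^\pm(\e^2z^2-V^\pm),\,1,\,z\big).
\end{equation}
We have $\chi^\pm(0)=V^\pm f'(V^\pm)$, and $\chi^\pm<0$ at $z=\sqrt{V^\pm}/\e$. By \eqref{eq:f}, the eigenvalues of $J^-$ are real and satisfy
\[
z_1^->\sqrt{V^-}/\e>z_2^->0>z_3^-.
\]
In particular, all entries of $\nu^-(z_1^-)$ are positive. The matrix $J^+$ has an eigenvalue $z_1^+>0$. Vi\`ete's formulas give $z_2^+z_3^+>0$ and $z_1^+(z_2^++z_3^+)+z_2^+z_3^+=-V^+/\e^2$, so the other two have negative real part.

Both equilibria are thus hyperbolic, and a profile converges exponentially together with all its derivatives. We shall use the following classical result on asymptotic integration \cite[Chapter IV]{Cop}.

\begin{lemma}\label{lem:asy}
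Suppose that $A(y)$ is a continuous matrix and that $A(y)-J$ decays exponentially as $y\to+\infty$, with $J$ constant. For each nontrivial solution of $Z'=A(y)Z$ there is a nontrivial solution of $Z_0'=JZ_0$ such that $Z=Z_0+o(|Z_0|)$ as $y\to+\infty$. The same holds at $-\infty$.
\end{lemma}

\subsection{The auxiliary system and a priori bounds}
Following \cite{FLP}, we delete the viscous term, which replaces the first equation of \eqref{eq:ODE} by $g(V)+Q=0$. This auxiliary system has the first integral
\[
H(W)=\int_{V^-}^Vg(v)\,dv+QV-\ln N.
\]
Along the full system, \eqref{eq:N} gives
\begin{equation}\label{eq:H}
H'=(g(V)+Q)V'=mb(V)(V')^2\ge0.
\end{equation}
By a \emph{bounded orbit} we mean a solution defined on $\R$ whose range lies in a compact subset of the phase space.

\begin{lemma}\label{lem:grad}
For $0\le\Pi\le\Pi_0$, every bounded orbit of \eqref{eq:ODE} converges to an equilibrium at each end. For $\Pi=0$ there is no bounded orbit. For $\Pi=\Pi_0$, every nonconstant bounded orbit goes from $W^-$ to $W^+$.
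\end{lemma}

\begin{proof}
If $H$ is constant along a solution, then $V$ is constant by \eqref{eq:H}, so $Q$ is constant and $E=0$. By LaSalle's principle, the limit sets of a bounded orbit consist of equilibria. The equilibria are the points $(v,1/v,0)$ with $f(v)=0$. There are at most two of them, and none if $\Pi=0$. Since limit sets are connected, the first two assertions follow. For $\Pi=\Pi_0$ we have $H(W^+)-H(W^-)=-\int_{V^+}^{V^-}f\,dv>0$, which fixes the direction.
\end{proof}

\begin{lemma}\label{lem:bounds}
There is a compact subset of $\Omega$ that contains all bounded orbits of \eqref{eq:ODE} for all $\Pi\in[0,\Pi_0]$. Along these orbits, $V\le V^-$ and $Q\ge1/V^-$.
\end{lemma}

\begin{proof}
Constants in this proof depend neither on the orbit nor on $\Pi$. By Lemma \ref{lem:grad}, the functions $V,Q,N$ attain their extrema on $[-\infty,+\infty]$. The usual conditions on first and second derivatives also hold at an infinite extremum point, because the derivatives tend to zero there. Note that $\{f\le0\}\subset[V^+,V^-]$ for $\Pi\le\Pi_0$.

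Let $\overline V=\max V$. At a minimum of $Q$ we have $E=0$ and $E'\ge0$, that is, $VQ\ge1$. Hence $Q\ge1/\overline V$ everywhere. At a maximum of $V$ we then get $0=g(\overline V)+Q\ge f(\overline V)$. Therefore $\overline V\le V^-$ and $N\ge Q\ge1/V^-$.

All equilibria lie in a fixed compact subset of $\Omega$, so \eqref{eq:H} gives $H\ge-C$. At a maximum of $N$, \eqref{eq:N} yields $E=0$ and $E'\le0$, that is, $QV\le1$. Since $g\ge-\Pi_0$, at that point
\[
\ln N=\int_{V^-}^Vg\,dv+QV-H\le\Pi_0V^-+1+C.
\]
Thus $N$, $Q$ and $\e^2E^2=2(N-Q)$ are bounded above.

It remains to bound $V$ from below. At a minimum of $V$ we have $g(V)=-Q<0$, so $p(V)<\Pi_0$. This suffices if $p(0^+)=\infty$. Otherwise $p$ is bounded, so $|B(V)'|\le C$ by \eqref{eq:ODE}, and $B(0^+)=-\infty$ by \eqref{H2}. For a fixed large $L$ and every $y$,
\[
\int_y^{y+L}VN=L+\e^2\big(E(y+L)-E(y)\big)\ge\frac L2.
\]
Hence $V\ge c$ somewhere in $[y,y+L]$, and $B(V(y))\ge B(c)-CL$. This keeps $V(y)$ away from zero.
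\end{proof}

The next lemma is the continuation argument of Conley and Smoller.

\begin{lemma}\label{lem:conley}
Let $F_\tau$, $0\le\tau\le1$, be a smooth family of vector fields on an open subset of $\R^n$, all of whose bounded orbits lie in one compact subset. Suppose that $F_1$ has no bounded orbit and that $F_0$ has exactly two equilibria, both hyperbolic. Then $F_0$ has a nonconstant bounded orbit.
\end{lemma}

\begin{proof}
A compact neighborhood of the given compact set is an isolating neighborhood for every $\tau$. The Conley index of its maximal invariant set does not depend on $\tau$ (see \cite{Con} or \cite[Chapters 22--23]{Smo}), and it is trivial for $\tau=1$. If the invariant set for $\tau=0$ consisted only of the two equilibria, its index would be a wedge of two pointed spheres, which has nontrivial homology.
\end{proof}

\subsection{The cooperative structure}
By Lemma \ref{lem:bounds}, all profiles lie in the convex set $\{V>0,\ Q>0\}\subset\Omega$. The off-diagonal entries of \eqref{eq:DF} are nonnegative there. Let $W$ and $\widehat W$ be profiles. Each of the functions
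\begin{equation}\label{eq:Z}
Z=W',\qquad Z=W-\widehat W,\qquad Z=W-W^+
\end{equation}
solves a linear system $Z'=A(y)Z$, where $A$ is $DF(W)$ or the average of $DF$ over a segment. In all three cases $A$ has nonnegative off-diagonal entries and converges exponentially to $J^+$ at $+\infty$. In the first two cases it also converges exponentially to $J^-$ at $-\infty$.

\begin{lemma}\label{lem:cone}
Let $A(y)$ be continuous, with nonnegative off-diagonal entries and $A(+\infty)=J^+$. Let $Z$ be a nontrivial solution of $Z'=AZ$ with $Z(+\infty)=0$.
\begin{itemize}
\item[(a)] For every $y$, neither $Z(y)$ nor $-Z(y)$ belongs to $\R^3_+$.
\item[(b)] If also $Z(-\infty)=0$ and $A\to J^-$ exponentially at $-\infty$, then $e^{-z_2^-y}Z(y)$ converges to a nonzero multiple of $\nu^-(z_2^-)$ as $y\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $Z(y_0)\in\R^3_+$. The sign condition on $A$ makes $\R^3_+$ forward invariant, so $Z(y)\in\R^3_+\setminus\{0\}$ for $y\ge y_0$. The matrix $J^+$ is irreducible. By the Perron--Frobenius theorem, its rightmost eigenvalue $z_1^+$ has a left eigenvector $\ell$ with positive entries. Since $\ell\cdot Z\ge c|Z|$ on $\R^3_+$, we obtain $(\ell\cdot Z)'=(z_1^++o(1))\,\ell\cdot Z$ as $y\to+\infty$. This contradicts $Z(+\infty)=0$. The same argument applies to $-Z$.

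(b) Lemma \ref{lem:asy} applies at $-\infty$, and $Z_0$ must decay there. Hence
\[
Z_0=c_1e^{z_1^-y}\nu^-(z_1^-)+c_2e^{z_2^-y}\nu^-(z_2^-).
\]
If $c_2=0$, then all entries of $Z$ have the sign of $c_1$ near $-\infty$, contrary to (a). So $c_2\neq0$, and the claim follows from $z_1^->z_2^-$.
\end{proof}

\subsection{Existence and uniqueness of traveling waves}

\begin{theorem}\label{thm:ex}
Assume \eqref{H1} and \eqref{H2}. For every $\e>0$ and every Lax shock \eqref{eq:RH}, system \eqref{eq:NSP} has a profile, and this profile is unique up to translations. The unstable manifold of $W^-$ and the stable manifold of $W^+$ intersect transversally along it.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:grad} and \ref{lem:bounds}, Lemma \ref{lem:conley} applies to \eqref{eq:ODE} with $\Pi=(1-\tau)\Pi_0$. It gives a nonconstant bounded orbit for $\Pi=\Pi_0$, which is a profile by Lemma \ref{lem:grad}.

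Let $W$ be any profile. Applying Lemma \ref{lem:cone}(b) to $W'$ and integrating, we find $\alpha\ne0$ such that
\begin{equation}\label{eq:up}
e^{-z_2^-y}W'\to\alpha z_2^-\nu^-(z_2^-),\qquad e^{-z_2^-y}(W-W^-)\to\alpha\,\nu^-(z_2^-)\qquad(y\to-\infty).
\end{equation}
The bound $Q\ge1/V^-$ forces $\alpha>0$, so a translation makes $\alpha=1$. If $W$ and $\widehat W$ are both normalized in this way, then $e^{-z_2^-y}(W-\widehat W)\to0$. By Lemma \ref{lem:cone}(b), $W=\widehat W$.

Lemma \ref{lem:cone}(b) also shows that the solutions of $Z'=DF(W)Z$ which decay at both ends form a one-dimensional space. The two invariant manifolds are surfaces in $\R^3$, so they are transversal.
\end{proof}

\section{Further properties of the profiles}\label{sec:mon}

We call a profile \emph{monotone} if $V'\le0$. The potential is then monotone too. Indeed, $\e^2E''=V^2NE+NV'$ excludes a negative minimum of $E$, so
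\begin{equation}\label{eq:monN}
V'\le0\text{ on }\R\quad\Longrightarrow\quad E\ge0\text{ and }N'\ge0\text{ on }\R.
\end{equation}
The behavior of the profile near $W^+$ depends on two numbers,
\[
\eta=\frac{m\,\mu(V^+)(V^+)^{3/2}}{\e},\qquad d=(V^+)^2\big(m^2+p'(V^+)\big).
\]
The first compares viscosity with dispersion. The second satisfies $d<1$ by \eqref{eq:f}. For $r>0$, put $\sigma=\e^2r^2/V^+$. By \eqref{eq:chi} and \eqref{eq:nu}, $-r$ is an eigenvalue of $J^+$ if and only if $\sigma\ne1$ and
\begin{equation}\label{eq:omega}
\eta=\omega(\sigma):=\frac1{\sqrt\sigma}\Big(\frac1{1-\sigma}-d\Big),
\end{equation}
and then
\begin{equation}\label{eq:nuplus}
\nu^+(-r)=\big((V^+)^2(\sigma-1),\,1,\,-r\big).
\end{equation}
The function $\omega$ tends to $+\infty$ at both ends of $(0,1)$, and $2\sigma^{3/2}\omega'=d-(1-3\sigma)/(1-\sigma)^2$. Its only critical point in $(0,1)$ is therefore the minimum point
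\[
\sigma_*=1-\frac4{3+\sqrt{9-8d}}.
\]
Define
\[
\eta_*=\omega(\sigma_*),\qquad\eta^*=\omega\big(\min\{\sigma_*,\tfrac12\}\big).
\]
Then $\eta_*\le\eta^*$, with equality if $d\ge-2$.

\begin{theorem}\label{thm:mon}
Consider the profile given by Theorem \ref{thm:ex}.
\begin{itemize}
\item[(i)] If $\eta<\eta_*$, it is not monotone. If $-d\le\eta<\eta_*$, then $V-V^+$ changes sign infinitely often.
\item[(ii)] Suppose that $\mu'\ge0$ and that $\rho\mapsto p(1/\rho)$ is convex. If $\eta\ge\eta^*$, then $V'<0$, $U'<0$ and $\Phi'>0$ on $\R$.
\end{itemize}
\end{theorem}

\begin{proof}
If the stable eigenvalues of $J^+$ are not real, Lemma \ref{lem:asy} and \eqref{eq:nu} show that $V-V^+$ changes sign infinitely often. If they are real, possibly equal, Lemma \ref{lem:asy} shows that $W'/|W'|$ converges to a multiple of one of the vectors \eqref{eq:nuplus}.

(i) For $\eta<\eta_*$, any real stable eigenvalue has $\sigma>1$. In the real case, then, $V'E>0$ for large $y$, and the profile is not monotone by \eqref{eq:monN}. Since $\omega(\sigma)<\max\{-d,0\}$ for $\sigma>1$, the real case does not occur if $\eta\ge-d$.

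(ii) Since $\eta\ge\eta_*$, equation \eqref{eq:omega} has two roots in $(0,1)$, counted with multiplicity. Hence
\begin{equation}\label{eq:tail}
V'E<0\quad\text{for all large }y.
\end{equation}
From now on we fix $\sigma=\min\{\sigma_*,\frac12\}$ and $r=\sqrt{\sigma V^+}/\e$, so that
\begin{equation}\label{eq:etas}
(\eta\sqrt\sigma+d)(1-\sigma)\ge1.
\end{equation}

\emph{Step 1: a comparison curve.} As for fronts of KPP type, we compare with an exponential. If $1-V^+Q=k=e^{-ry}$, the last two equations of \eqref{eq:ODE} give $E=rk/V^+$ and $V=V^+\Psi(k)$, where
\[
\Psi(k)=\frac{1-\sigma k}{1-k+\sigma k^2/2}.
\]
We claim that, for $0\le k\le1$,
\begin{equation}\label{eq:super}
\Psi'(k)>0,\qquad V^+rk\Psi'(k)+\frac{g(V^+\Psi(k))+(1-k)/V^+}{mb(V^+\Psi(k))}\ge0.
\end{equation}
A direct calculation gives $1-1/\Psi=k\Lambda$, where
\[
\Lambda=\frac{1-\sigma-\sigma k/2}{1-\sigma k}=1-\sigma+\frac{\sigma k(1/2-\sigma)}{1-\sigma k}\ge1-\sigma.
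\]
Thus $\Psi\ge1+k\Lambda$. Using $\sigma\le\frac12$ again, we get
\[
\frac{\Psi'}{\Psi}-\Lambda=\Psi-\frac{\sigma}{1-\sigma k}-\Lambda
\ge k\Lambda-\frac{\sigma k/2}{1-\sigma k}=\frac{k(1-3\sigma/2-\sigma k/2)}{1-\sigma k}\ge0.
\]
In particular $\Psi'>0$. The function $g$ is convex in the variable $1/v$, and $V^+g(V^+)=-1$, so
\[
V^+g(V^+\Psi)+1\ge d(1-1/\Psi)=dk\Lambda.
\]
Also $m\mu(V^+\Psi)V^+r\ge\eta\sqrt\sigma$, because $\mu'\ge0$. After multiplication by $V^+mb(V^+\Psi)$, the second expression in \eqref{eq:super} is therefore at least $(\eta\sqrt\sigma+d)k\Lambda-k$. This is nonnegative by \eqref{eq:etas}, and the claim is proved.

\emph{Step 2: $Q<1/V^+$ everywhere.} Along the profile, let $k=1-V^+Q$. Then $k<1$ and $k(-\infty)>0$. Suppose that $k$ has a first zero $y_*$. On $(-\infty,y_*]$ define
\[
X=E-rk/V^+,\qquad Y=V^+\Psi(k)-V.
\]
We have $k'=-rk-V^+X$. From \eqref{eq:ODE} and \eqref{eq:super} we obtain
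\[
X'=-\frac{N}{\e^2}Y+\Big(r+\frac{\Psi(k)}2(V^+E+rk)\Big)X,\qquad
Y'\le-(V^+)^2\Psi'(k)X+C|Y|.
\]
Suppose that $X$ and $Y$ are both positive at some $y_1\le y_*$. Since $X(-\infty)<0$, there is $y_0<y_1$ such that both are positive on $(y_0,y_1]$ and one of them vanishes at $y_0$. On this interval $X'\le CX$ and $Y'\le CY$, so Gronwall's inequality gives a contradiction.

At $y_*$ we have $X=E\ge0$, and hence either $X=0$ or $Y\le0$. In both cases $W-W^+=(-Y,0,X)$ lies in $\pm\R^3_+$, contrary to Lemma \ref{lem:cone}(a).

\emph{Step 3: conclusion.} By \eqref{eq:up}, $E>0$ near $-\infty$. Suppose that $E$ has a first zero. At that point $W'=(V',0,E')$ with $E'\le0$, so Lemma \ref{lem:cone}(a) forces $E'<0<V'$. By \eqref{eq:ODE}, this means $-g(V)<Q<1/V$, and so $f(V)>0$. Since $V\le V^-$, it follows that $V<V^+$. By Step 2, $W-W^+\in-\R^3_+$ at that point, which is impossible. Thus $E>0$ on $\R$.

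At any zero of $V'$ we have $mb(V)V''=E>0$. If $V'$ were nonnegative at some point, it would therefore be positive from then on, contrary to \eqref{eq:tail}. Hence $V'<0$. Finally, $U'=mV'$ and $\Phi'=VE$.
\end{proof}

\begin{remark}\label{rem:iso}
The isothermal model satisfies the assumptions on $\mu$ and $p$ in (ii). In terms of the upstream Mach number $M=\sqrt{V^-/V^+}$,
\[
d=\frac{T+1}{M^2}-T,\qquad\eta=\frac{\mu\sqrt{(T+1)V^-}}{\e M^2}.
\]
For every $M>1$ and $T\ge0$, the profile is thus monotone if
\begin{equation}\label{eq:epsstar}
\e\le\frac{\mu\sqrt{(T+1)V^-}}{M^2\,\eta^*}.
\end{equation}
For $T\le2$ we have $d>-2$, and \eqref{eq:epsstar} is also necessary. For $T=0$, the profile oscillates whenever \eqref{eq:epsstar} fails. Since $\eta^*\to0$ as $M\to1$, sufficiently weak shocks are monotone, in agreement with \cite{DLZ}.
\end{remark}

\section{Linearization and stability of the point spectrum}\label{sec:lin}

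In this section and the next, we fix a monotone profile of any amplitude and work in the variables $(y,t)$.

\subsection{The linearized pressure}
The operator
\[
\cA j=-\e^2\Big(\frac{j'}{N}\Big)'+\frac VN\,j
\]
is self-adjoint and positive definite on $L^2$. It is an isomorphism from $H^{n+2}$ to $H^n$ for each $n\ge0$.

\begin{lemma}\label{lem:poisson}
There is a smooth map $\cS$ from a neighborhood of $0$ in $L^2$ to $H^2$ such that
\begin{equation}\label{eq:S}
\|\cS(\tv)+\cA^{-1}\tv\|_2\le C\|\tv\|^2
\end{equation}
and the following holds. If $v=V+\tv$ with $\|\tv\|_1$ small, the Poisson equation has a unique solution $\phi\in\Phi+H^1$. It satisfies $\|\phi-\Phi\|_1\le C\|\tv\|$, and the function $q$ in \eqref{eq:q} equals $Q+\cS(\tv)$.
\end{lemma}

\begin{proof}
For $q=Q+\tq$, the expression $\e^2q''-v\big(q+\frac12\e^2(q')^2\big)+1$ is a continuous polynomial map of $(\tv,\tq)\in L^2\times H^2$ into $L^2$. It vanishes at the origin, and by \eqref{eq:N} its linear part is $-N(\cA\tq+\tv)$. The implicit function theorem gives its zeros near the origin as $\tq=\cS(\tv)$, with \eqref{eq:S}.

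Put $n=q+\frac12\e^2(q')^2$. Then $\|n-N\|_1\le C\|\tv\|$, so $n>0$, and $n'=vnq'$. Thus $\phi=\ln n$ satisfies $\phi'/v=q'$ and solves the Poisson equation. Uniqueness follows by testing the difference of the equations for two solutions with their difference, since $\phi\mapsto e^\phi$ is increasing.
\end{proof}

The linearization of the total pressure $p(v)+q$ is therefore $-\cK\tv$, where
\[
\cK=a+\cA^{-1},\qquad a=-p'(V).
\]
For warm ions $a\ge c>0$, so $\cK$ is bounded and positive definite on $L^2$. The identity $h=(\cK h-\cA^{-1}h)/a$ shows that it is an isomorphism of each $H^n$. For cold ions, $\cK^{-1}=\cA$. In both cases $\cK^{-1}$ is symmetric, preserves $H^\infty$ and is bounded from $H^2$ to $L^2$. Its quadratic form extends to $H^1$, with
\begin{equation}\label{eq:coer}
c\|\psi\|^2\le\langle\cK^{-1}\psi,\psi\rangle\le C\|\psi\|_1^2.
\end{equation}
Monotonicity of the profile enters the stability analysis only through the next lemma.

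\begin{lemma}\label{lem:sign}
For every $\psi\in H^\infty$, $\Re\langle\cK^{-1}\psi,\psi'\rangle\ge0$.
\end{lemma}

\begin{proof}
Let $h=\cK^{-1}\psi$ and $j=\cA^{-1}h$, so that $\psi=ah+j$. Integration by parts gives
\begin{align*}
\Re\langle h,\psi'\rangle&=\Re\langle h,(ah)'\rangle+\Re\langle\cA j,j'\rangle\\
&=\frac12\int_\R\Big[a'|h|^2-\e^2\Big(\frac1N\Big)'|j'|^2-\Big(\frac VN\Big)'|j|^2\Big]dy.
\end{align*}
Here $a'=-p''(V)V'\ge0$, while $1/N$ and $V/N$ are nonincreasing by \eqref{eq:monN}.
\end{proof}

\subsection{The eigenvalue problem}
Linearizing \eqref{eq:NSP} around the profile leads to
\begin{equation}\label{eq:eig}
\lambda\tv+m\tv'=\tu',\qquad
\lambda\tu+m\tu'=(\cK\tv)'+\big(b(V)\tu'+b'(V)U'\tv\big)'.
\end{equation}

\begin{proposition}\label{prop:pt}
For a monotone profile, \eqref{eq:eig} has no nontrivial solution $(\tv,\tu)\in H^1\times H^2$ with $\Re\lambda\ge0$ and $\lambda\ne0$.
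\end{proposition}

\begin{proof}
Bootstrapping in \eqref{eq:eig} gives $\tv,\tu\in H^\infty$. The effective velocity $w=\tu-(b(V)\tv)'$ satisfies $\lambda w+mw'=(\cK\tv)'$. Hence $\xi=(\tu-m\tv)/\lambda$ and $\psi=(\cK\tv-mw)/\lambda$ belong to $H^\infty$ and satisfy $\xi'=\tv$, $\psi'=w$ and
\[
\lambda\xi+m\xi'=\psi'+(b(V)\xi')',\qquad\lambda\psi+m\psi'=\cK\xi'.
\]
Test these equations with $\xi$ and $\cK^{-1}\psi$, add, and take real parts. The cross terms cancel, leaving
\[
(\Re\lambda)\big(\|\xi\|^2+\langle\cK^{-1}\psi,\psi\rangle\big)+m\,\Re\langle\cK^{-1}\psi,\psi'\rangle+\int_\R b(V)|\xi'|^2dy=0.
\]
By Lemma \ref{lem:sign}, every term is nonnegative. Thus $\xi=0$, and so $\tv=\tu=0$.
\end{proof}

\section{Nonlinear stability of monotone profiles}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Assume \eqref{H1} and \eqref{H2}, and let $(V,U,\Phi)$ be a monotone profile. There exist $\delta_0,C>0$ with the following property. If
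\[
(v,u)|_{t=0}=(V+\xi_0',\,U+\zeta_0'),\qquad\delta:=\|\xi_0\|_2+\|\zeta_0\|_2\le\delta_0,
\]
then \eqref{eq:NSP} has a unique global solution such that, in the variables $(y,t)$,
\[
(v-V,u-U,\phi-\Phi)\in C([0,\infty);H^1),\qquad u-U\in L^2_{\rm loc}([0,\infty);H^2).
\]
Moreover,
\[
\sup_{t\ge0}\|(v-V,u-U,\phi-\Phi)\|_1\le C\delta,\qquad
\lim_{t\to\infty}\|(v-V,u-U,\phi-\Phi)\|_{L^\infty}=0.
\]
\end{theorem}

\begin{remark}
For the isothermal model, the theorem applies at every Mach number and every $T\ge0$ whenever \eqref{eq:epsstar} holds.
\end{remark}

Let $D=\partial_t+m\partial_y$ and
\[
\tv=v-V,\quad\tu=u-U,\quad\tq=\cS(\tv),\quad\beta=B(v)-B(V),\quad\pi=p(v)-p(V)+\tq.
\]
As long as $\|\tv\|_1$ is small, Lemma \ref{lem:poisson} reduces \eqref{eq:NSP} to
\begin{equation}\label{eq:pert}
D\tv=\tu_y,\qquad D\tu+\pi_y=(D\beta)_y,\qquad D\beta=b(v)\tu_y+\big(b(v)-b(V)\big)U',
\end{equation}
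and we have
\begin{equation}\label{eq:easy}
\|\beta\|+\|\pi\|+\|\tq\|_2+\|\beta_y-b(v)\tv_y\|+\|D\beta-b(v)\tu_y\|\le C\|\tv\|.
\end{equation}
We need one estimate on the nonlinear part of $\pi$.

\begin{lemma}\label{lem:rem}
If $\|\tv\|_1$ is small and $\psi\in H^1$, then $|\langle\cK^{-1}\pi+\tv,\psi\rangle|\le C\|\psi\|_1\|\tv\|^2$.
\end{lemma}

\begin{proof}
Write $\pi+\cK\tv=R_1+R_2$, where $R_1=p(v)-p(V)-p'(V)\tv$ and $R_2=\cS(\tv)+\cA^{-1}\tv$. By \eqref{eq:S}, $\|\cK^{-1}R_2\|\le C\|\tv\|^2$. For cold ions $R_1=0$. For warm ions,
\[
|\langle R_1,\cK^{-1}\psi\rangle|\le\|R_1\|_{L^1}\|\cK^{-1}\psi\|_{L^\infty}\le C\|\tv\|^2\|\psi\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
System \eqref{eq:pert} differs from the perturbed barotropic Navier--Stokes system only by the term $\cS(\tv)_y$, which is Lipschitz from a ball of $L^2$ to $H^1$. The standard local theory (cf. \cite{MN}), which alternates a linear parabolic equation for $\tu$ with a transport equation for $\tv$, therefore applies. For small data in $H^1$ it gives a unique solution in the stated class on a time interval of fixed length.

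On the interval of existence, define $\xi$ and $\psi$ by
\[
D\xi=\tu,\quad\xi|_{t=0}=\xi_0,\qquad D\psi=-\pi,\quad\psi|_{t=0}=\zeta_0-\beta|_{t=0}.
\]
They are continuous in time with values in $H^1$. By \eqref{eq:pert} and uniqueness for the transport equation,
\begin{equation}\label{eq:anti}
\xi_y=\tv,\qquad\psi_y=\tu-\beta_y.
\end{equation}
Let $\cN(t)=\|\xi\|_2+\|\psi\|_1+\|\tu\|_1$, so that $\cN(0)\le C\delta$. We assume that $\cN\le\delta_1$ on $[0,t_1]$, where $\delta_1$ is a small fixed number. We shall prove that $\cN\le C\delta$ there, with $C$ independent of $t_1$.

\emph{Step 1: the weighted estimate.} By \eqref{eq:anti},
\[
\frac12\frac d{dt}\|\xi\|^2=-\langle\tv,\psi\rangle-\langle\tv,\beta\rangle\le-\langle\tv,\psi\rangle-c\|\tv\|^2.
\]
By Lemmas \ref{lem:sign} and \ref{lem:rem},
\[
\frac12\frac d{dt}\langle\cK^{-1}\psi,\psi\rangle\le-\langle\cK^{-1}\pi,\psi\rangle\le\langle\tv,\psi\rangle+C\delta_1\|\tv\|^2
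\]
in the time-integrated sense. To justify the first inequality, mollify $D\psi=-\pi$ in $y$, apply Lemma \ref{lem:sign}, integrate in time and pass to the limit. This is allowed by \eqref{eq:coer} and, for cold ions, by the fact that $\pi=\tq$ is continuous with values in $H^2$. Adding the two estimates and taking $\delta_1$ small, we get
\begin{equation}\label{eq:e1}
\|\xi\|^2+\|\psi\|^2+\int_0^t\|\tv\|^2\le C\delta^2.
\end{equation}

\emph{Step 2: the perturbation in $L^2$.} From \eqref{eq:pert} and \eqref{eq:easy},
\begin{equation}\label{eq:L2}
\begin{gathered}
\frac12\frac d{dt}\|\tu\|^2=\langle\pi-D\beta,\tu_y\rangle\le-c\|\tu_y\|^2+C\|\tv\|^2,\\
\frac12\frac d{dt}\|\tv\|^2=\langle\tv,\tu_y\rangle,\qquad
\frac d{dt}\langle\xi,\tu\rangle=\|\tu\|^2+\langle\tv,\pi-D\beta\rangle.
\end{gathered}
\end{equation}
Integrating these three relations in turn and using \eqref{eq:e1}, we obtain
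\begin{equation}\label{eq:e2}
\|\tv\|^2+\|\tu\|^2+\int_0^t\|\tu\|_1^2\le C\delta^2.
\end{equation}

\emph{Step 3: the derivative of $\tv$.} Since $D\psi_y=-\pi_y$, \eqref{eq:anti} gives
\[
\frac12\frac d{dt}\|\psi_y\|^2=\langle\pi,\tu_y\rangle-\langle\tq_{yy},\beta\rangle+\big\langle(p(v)-p(V))_y,\beta_y\big\rangle.
\]
The last term vanishes for cold ions. For warm ions it is at most $-c\|\tv_y\|^2+C\|\tv\|^2$, because $p'(v)b(v)\le-c$. In both cases the right-hand side is at most $C(\|\tv\|^2+\|\tu_y\|^2)$. Hence $\|\psi_y\|\le C\delta$, and then $\|\tv_y\|\le C\delta$ by \eqref{eq:easy} and \eqref{eq:anti}.

\emph{Step 4: the derivative of $\tu$.} Since $\|v_y\|\le C$, the second equation of \eqref{eq:pert} gives
\[
\|D\tu-b(v)\tu_{yy}\|\le C\big(\|\tv\|_1+\|\tu_y\|_{L^\infty}\big).
\]
We test with $-\tu_{yy}$ and use the interpolation inequalities $\|\tu_y\|_{L^\infty}\le C\|\tu\|^{1/4}\|\tu_{yy}\|^{3/4}$ and $\|\tu_y\|^2\le\|\tu\|\|\tu_{yy}\|$. By Young's inequality,
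\[
\frac d{dt}\|\tu_y\|^2+\|\tu_y\|^2\le C\big(\|\tv\|_1^2+\|\tu\|^2\big)\le C\delta^2.
\]
Thus $\|\tu_y\|\le C\delta$.

We have shown that $\cN\le C\delta$. If $C\delta_0<\delta_1$, a continuity argument extends the solution and this bound to all $t\ge0$. By \eqref{eq:e1}--\eqref{eq:e2}, the function $\|\tv\|^2+\|\tu\|^2$ and its time derivative are integrable on $(0,\infty)$, so this function tends to zero. Interpolation with the $H^1$ bound gives convergence in $L^\infty$. The statements on $\phi$ follow from Lemma \ref{lem:poisson}.
\end{proof}

\appendix
\section{Results for heat-conducting ions}

The Navier--Stokes--Fourier--Poisson system consists of \eqref{eq:NSP}, with $p=\theta/v$, and the temperature equation
\begin{equation}\label{eq:temp}
c_v\theta_t+\frac\theta v\,u_x=\Big(\frac\kappa v\,\theta_x\Big)_x+\frac\mu v\,u_x^2,\qquad c_v=\frac1{\gamma-1},\quad\gamma>1.
\end{equation}
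For constant $\mu$ and $\kappa$ this is the system of \cite{DL}, up to the sign of $\phi$. Its quasineutral limit is the Euler system with pressure $(\theta+1)/v$, internal energy $c_v\theta-\ln v$ and Lagrangian sound speed $c_s=\sqrt{\gamma\theta+1}/v$. Define
\[
\vartheta(v)=\Pi v-m^2v^2-1,\qquad\Xi(v)=c_v\vartheta(v)-\ln v+\Pi v-\tfrac12m^2v^2-1.
\]
Two states $(V^\pm,U^\pm,\Theta^\pm)$ with $V^\pm,\Theta^\pm>0$ form a Lax $1$-shock of speed $-m$ if, for some constants $\Pi$ and $\Gamma_0$,
\[
U^+-U^-=m(V^+-V^-),\quad\Theta^\pm=\vartheta(V^\pm),\quad\Xi(V^\pm)=\Gamma_0,\quad c_s^-<m<c_s^+.
\]
As before, $3$-shocks are obtained by reflection.

\begin{theorem}\label{thm:heat}
Let $\gamma>1$ and $\e>0$, and let $\mu$ and $\kappa$ be smooth positive functions of $(v,\theta)$. For every Lax shock there is a smooth traveling wave $(V,U,\Theta,\Phi)(x+mt)$, with $V,\Theta>0$, which converges exponentially to $(V^\pm,U^\pm,\Theta^\pm,-\ln V^\pm)$ at $\pm\infty$.
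\end{theorem}

\begin{proof}
On the set $\{V,\Theta,N>0\}$, with $N=Q+\frac12\e^2E^2$, consider the system
\begin{equation}\label{eq:ODE4}
\left\{
\begin{aligned}
\frac{m\mu}{V}V'&=m^2V+\frac\Theta V+Q-\Pi,\\
\frac{\kappa}{mV}\Theta'&=R:=c_v\Theta+\ln N+(\Pi-Q)V-\tfrac12m^2V^2-\Gamma,\\
Q'&=E,\qquad\e^2E'=VN-1.
\end{aligned}
\right.
\end{equation}
Let $S=c_v\ln\Theta+\ln V$. By \eqref{eq:N} and the first equation,
\[
R'=\Theta S'-m\mu(V')^2/V.
\]
This is \eqref{eq:temp} for a traveling wave with $U'=mV'$. It therefore suffices to connect the two end states by an orbit of \eqref{eq:ODE4} with $\Gamma=\Gamma_0$. Without viscosity and heat conduction, $S$ is a first integral. For the full system,
\begin{equation}\label{eq:ent}
\Big(S-\frac R\Theta\Big)'=\frac{m\mu(V')^2}{V\Theta}+\frac{\kappa(\Theta')^2}{mV\Theta^2}\ge0.
\end{equation}

\emph{Step 1: equilibria.} These are given by $E=0$, $Q=1/V$, $\Theta=\vartheta(V)$ and $\Xi(V)=\Gamma$, with $V$ in the bounded interval $I=\{\vartheta>0\}$. We have
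\begin{equation}\label{eq:Xi}
\Xi'=c_v\vartheta'+\frac\vartheta v=c_v\,v\,(c_s^2-m^2),
\end{equation}
where $c_s$ is evaluated at $(v,\vartheta(v))$. The function $\Xi'$ is strictly concave, positive at the left end of $I$ and negative at the right end. It thus has one zero $v_*\in I$, and the Lax inequalities give $V^+<v_*<V^-$.

We let $\Gamma$ vary in $[\Gamma_0,\Xi(v_*)+1]$. There are at most two equilibria, they satisfy $V\in[V^+,V^-]$, and there are none at the last value of $\Gamma$. By \eqref{eq:ent} and the argument of Lemma \ref{lem:grad}, every bounded orbit converges to an equilibrium at each end.

For $\Gamma<\Xi(v_*)$, let $v_1<v_2$ be the two roots and $S_1,S_2$ the corresponding values of $S$. Integrating \eqref{eq:Xi} over $[v_1,v_2]$ gives $\vartheta(v_1)>\vartheta(v_2)$. Also $dS_i/d\Gamma=1/\vartheta(v_i)$ by \eqref{eq:Xi}. Hence $S_1-S_2$ strictly decreases to zero as $\Gamma\uparrow\Xi(v_*)$, and so it is positive. For $\Gamma=\Gamma_0$, a nonconstant bounded orbit must therefore go from the state $V^-$ to the state $V^+$.

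\emph{Step 2: hyperbolicity.} At an equilibrium, $\partial_VR=\Theta/V$ and $\partial_QR=\partial_ER=0$. If $i\tau$ is an eigenvalue with $\tau\in\R$, eliminating the last three components of the eigenvector gives
\[
\frac{i\tau m\mu}{V}=m^2-\frac\Theta{V^2}-\frac{\Theta/V^2}{c_v-i\tau\kappa/(mV)}-\frac1{V(V+\e^2\tau^2)}.
\]
The imaginary parts of the two sides have opposite signs unless $\tau=0$. For $\tau=0$ the equation reads $m=c_s$. Both end states are thus hyperbolic.

\emph{Step 3: uniform bounds.} Consider a bounded orbit. As in Lemma \ref{lem:bounds}, the conditions at a minimum of $Q$ and at a maximum of $N$ give
\[
\frac1{\max V}\le Q\le N\le\frac1{\min V}.
\]
At an extremum of $V$ we have $m^2V+\Theta/V<\Pi$. Hence $\max V<\Pi/m^2$ and $\min V>\min\Theta/\Pi$. At a minimum of $\Theta$ we have $R=0$, so $S\ge-C$ there by \eqref{eq:ent} and Step 1. Together with the upper bound on $V$, this gives $\min\Theta\ge c$. Consequently $V$, $Q$ and $N$ are bounded above and away from zero, and $E$ is bounded. Finally, $R=0$ at a maximum of $\Theta$, which bounds $\Theta$ from above. All these bounds are uniform in $\Gamma$ and in the orbit.

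Lemma \ref{lem:conley} now gives a nonconstant bounded orbit for $\Gamma=\Gamma_0$. By Steps 1 and 2, it is the required profile.
\end{proof}

\end{document}
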